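# A short proof of the 2/3-approximation for vertex-weighted matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Herz and Pothen proved that a greedy algorithm using augmenting paths of length at most three is a 2/3-approximation for maximum vertex-weighted matching in general graphs. We give a short, self-contained proof for the same algorithm, with arbitrary tie-breaking. We fix a weight threshold, stop the algorithm there, and count three disjoint sets of matched vertices. The same count shows that the algorithm obtains 2/3 of the optimum of the fractional matching relaxation.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m$ edges, maximum degree $\Delta$, and weights $\phi:V\to\mathbb R_{\ge0}$. For $A\subseteq V$ put $\phi(A)=\sum_{v\in A}\phi(v)$. A matching $M$ covers a vertex set $V(M)$, and its weight is $\phi(M)=\phi(V(M))$. Uncovered vertices are *free*. The two ends of an edge of $M$ are *mates*.

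A *short augmenting path* from $u$ to $t$ is a path $u\,t$, or a path $u\,x\,y\,t$ whose *middle edge* $xy$ is in $M$, where $u$ and $t$ are distinct free vertices. Augmenting adds $ut$ in the first case, and replaces $xy$ by $ux$ and $yt$ in the second.

> **Algorithm** [1]. Start with the empty matching and $Q=V$. While $Q\neq\emptyset$, remove a heaviest vertex $u$ from $Q$ and give it a *turn*: if there is a short augmenting path from $u$, choose one whose other end $t$ is as heavy as possible, augment along it, and remove $t$ from $Q$.

All ties are broken arbitrarily. We call $u$ the *origin* and $t$ the *terminus* of the augmentation. A matched vertex stays matched, and an edge leaves the matching only as the middle edge of an augmentation.

**Theorem** (Al-Herz and Pothen [1]). *The output $M_A$ satisfies $\phi(M_A)\ge\frac23\phi(M^\ast)$ for every matching $M^\ast$ of $G$.*

### Previous work

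For unit weights, a matching with no short augmenting path is a 2/3-approximation, by the argument of Hopcroft and Karp [4]. For vertex-weighted bipartite graphs, Dobrian, Halappanavar, Pothen and Al-Herz [3] obtained the ratio 2/3 by solving two one-sided problems and combining the solutions with the Mendelsohn–Dulmage theorem.

The theorem above was proved in [1], with running time $O(m\log\Delta+n\log n)$. That is the only earlier proof I know. In the arXiv version, whose numbering I use, it takes five lemmas and ten figures. It decomposes $M_A\oplus M^\ast$ into alternating paths and charges each vertex missed by the algorithm to two matched vertices. It needs a structural lemma on augmentations through triangles, and a further case analysis when the charges from the two ends of a path overlap.

Later work [2, 7] uses different algorithms, which also improve the matching along weight-increasing alternating paths of length at most four. An analysis based on the absence of such paths does not prove the theorem, because the output of the algorithm above can contain one (Section 4).

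### What is new

The contribution is the proof in Section 2, which uses no outside result. Three things make it simpler.

- Only two classes of vertices are distinguished, heavy and light, so there are no chains of weight comparisons.
- The lemmas never mention $M^\ast$, and $M_A\oplus M^\ast$ is never decomposed. All we use about $M^\ast$ is that it assigns distinct neighbors to distinct vertices.
- A short lemma about a single edge (Lemma 2) and one count replace the triangle lemma and the charging case analysis [1, Lemmas 3.4 and 3.6].

The second point also gives a stronger guarantee, against fractional matchings (Section 4), which I have not seen stated before.

The pairing of origins with termini, and the aim of finding two matched vertices for each missed vertex, come from [1]. Lemmas 1 and 3 are counterparts of Lemmas 3.2 and 3.5 of [1], and are proved here from scratch. The argument for Lemma 3 also appears in online matching [6]. Decomposing weights into thresholds is a standard way to analyze greedy algorithms; see, for example, [5].

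## 2. Proof of the theorem

Fix $\theta\ge0$. Call a vertex *heavy* if its weight exceeds $\theta$, and *light* otherwise. Stop the run as soon as $Q$ contains no heavy vertex and the current turn, if any, is complete. Everything below refers to this truncated run, in which every origin is heavy. Let $M$ be its last matching, and let $C$ be the set of heavy vertices covered by $M$.

**Proposition.** *Let $S$ be a set of heavy vertices, and let $\sigma:S\to V$ be an injection such that $\sigma(v)$ is a neighbor of $v$ for every $v\in S$. Then $|C|\ge\frac23|S|$.*

The theorem follows at once. Take $S$ to be the set of heavy vertices covered by $M^\ast$, and $\sigma(v)$ the mate of $v$ in $M^\ast$. Since $C\subseteq V(M_A)$, the matching $M_A$ covers at least 2/3 as many heavy vertices as $M^\ast$. Now integrate over $\theta$, using

$$
\phi(A)=\int_0^\infty\bigl|\{v\in A:\phi(v)>\theta\}\bigr|\,d\theta. \tag{1}
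$$

### Poor and quiet vertices

Call an origin *poor* if its terminus is light, and let $P$ be the set of poor origins. Each matched vertex is an end of exactly one augmentation, and the light matched vertices are exactly the termini of poor origins. Hence

$$
P\subseteq C \qquad\text{and}\qquad |V(M)|=|C|+|P|. \tag{2}
$$

Call a vertex *quiet* at a given moment if it has no free heavy neighbor. A quiet vertex stays quiet, since the set of free vertices only shrinks.

At the start of its turn, a poor origin $u$ has no short augmenting path to a heavy vertex, since it would have preferred that path. This has two consequences.

- **(a)** The vertex $u$ is quiet at the start of its turn. In particular, no two poor origins are adjacent, since the later one is free and heavy at the turn of the earlier one.
- **(b)** If a neighbor $w$ of $u$ has mate $y$ at the start of that turn, then $y$ has no free heavy neighbor other than $u$. So $y$ is quiet at the end of the turn.

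**Lemma 1.** *Once a vertex has a quiet mate, it always has a quiet mate.*

*Proof.* Suppose $v$ has a quiet mate $y$, and $vy$ is the middle edge of an augmentation. The end of the path next to $y$ is free, hence light, hence the terminus. So the new mate of $v$ is a poor origin, which is quiet by (a). ∎

**Lemma 2.** *If $z$ is poor and $w\in V(M)$ is a neighbor of $z$, then $z$ or $w$ has a quiet mate in $M$.*

*Proof.* By Lemma 1, it suffices to find one moment at which $z$ or $w$ has a quiet mate. Consider the start of $z$'s turn.

If $w$ is free then, it is light by (a). So it becomes matched as the terminus of a poor origin. Its mate just after that augmentation is quiet, by (a) if the path has length one and by (b) if it has length three.

Otherwise $w$ has a mate $y$. After the turn, both $z$ and $y$ are quiet, by (a) and (b). Either $w$ is still matched to $y$, or $wy$ was the middle edge and $z$ is now matched to $w$ or to $y$. In each case $z$ or $w$ has a quiet mate. ∎

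**Lemma 3.** *Let $f$ be heavy and free in $M$. Every neighbor $x$ of $f$ is matched in $M$, and the mate of $x$ has no free neighbor other than $f$.*

*Proof.* The vertex $f$ had a turn and found no short augmenting path. So at that time $x$ had a mate $z$ with no free neighbor other than $f$. A later augmentation with middle edge $xz$ would have $f$ as an end, and would match $f$. Hence $xz\in M$. ∎

### The count

*Proof of the Proposition.* From here on, "free", "mate" and "quiet" refer to $M$. Put

$$
F=S\setminus C,\qquad X=\sigma(F),\qquad Z=\{\text{mates of vertices of }X\},\qquad W=\sigma(Z\cap P\cap S).
$$

The vertices of $F$ are free and heavy. By Lemma 3 the vertices of $X$ are matched, so $|F|=|X|=|Z|$. No vertex of $X$ is quiet, so no vertex of $Z$ has a quiet mate.

We claim that **$X$, $Z\cup P$ and $W$ are pairwise disjoint subsets of $V(M)$.**

First let $x=\sigma(f)$ with $f\in F$.

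- We have $x\notin P$, because poor origins are quiet.
- We have $x\notin Z$. Otherwise its mate is $\sigma(f')$ for some $f'\in F\setminus\{f\}$ and has the free neighbor $f'$, contrary to Lemma 3.

Next let $w=\sigma(z)$ with $z\in Z\cap P\cap S$.

- We have $w\in V(M)$. By Lemma 3 a free neighbor of $z$ would lie in $F$, but $z$ is quiet.
- We have $w\notin X$, because $\sigma$ is injective and $z\notin F$.
- We have $w\notin P$, because no two poor origins are adjacent.
- We have $w\notin Z$, because by Lemma 2 one of $z,w$ has a quiet mate.

This proves the claim. Together with (2), it gives

$$
\begin{aligned}
|C|+|P| &\ge |X|+|Z\cup P|+|W|\\
&=|F|+\bigl(|F|+|P|-|Z\cap P|\bigr)+|Z\cap P\cap S|\\
&=2|F|+|P|-|(Z\cap P)\setminus S|.
\end{aligned}
$$

Since $P\subseteq C$, we get $2|F|\le|C|+|C\setminus S|$. Therefore

$$
2|S|=2|F|+2|C\cap S|\le|C|+|C\setminus S|+2|C\cap S|\le3|C|.
$$

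This proves the Proposition, and with it the theorem. ∎

## 3. Running time

For completeness, here is a routine implementation in time $O(m+n\log n)$, which is within the bound of [1].

Sort the vertices by non-increasing weight. Scan them in this order, appending each vertex to a doubly linked list kept at each of its neighbors, and store pointers to these entries. When a vertex becomes matched, delete its entries. Each list then always holds the free neighbors of its owner in sorted order. The total cost of maintaining the lists is $O(m+n)$.

In the turn of $u$, scan all its neighbors $w$ in $G$. A free $w$ offers the path $u\,w$. A matched $w$ with mate $y$ offers the path $u\,w\,y\,t$, where $t$ is the first entry other than $u$ in the list of $y$, if there is one. Choose an offer with the heaviest end. The search takes time $O(1+\deg u)$, and each vertex has at most one turn.

## 4. A stronger guarantee, and examples

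A *fractional matching* is a vector $x\in\mathbb R_{\ge0}^E$ with $\sum_{e\ni v}x_e\le1$ for every vertex $v$.

**Corollary.** *For every fractional matching $x$,*

$$
\phi(M_A)\ \ge\ \frac23\sum_{v\in V}\phi(v)\sum_{e\ni v}x_e .
$$

*Proof.* Form a bipartite graph on $V$ and a disjoint copy $V'$, with edges $uv'$ and $vu'$ for each $uv\in E$. Give each edge the weight of its end in $V$. Assigning $x_{uv}$ to both $uv'$ and $vu'$ gives a fractional matching of weight $L=\sum_v\phi(v)\sum_{e\ni v}x_e$.

In a bipartite graph, every fractional matching is a convex combination of matchings [8, Chapter 18]. So this graph has a matching of weight at least $L$. That matching defines a set $T\subseteq V$ with $\phi(T)\ge L$, and an injection sending each vertex of $T$ to a neighbor in $G$. For each $\theta$, apply the Proposition to the heavy vertices of $T$, and integrate using (1). ∎

**Tightness.** On a triangle with unit weights, the fractional optimum is 3 and every matching has weight at most 2. So no algorithm can improve the constant in the Corollary.

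The constant in the theorem is tight for this algorithm. On the path $v_1v_2\cdots v_6$ with unit weights, it may choose $v_2v_3$ and then $v_4v_5$. Both $v_1$ and $v_6$ then stay free, so the output has weight 4, while the optimum is 6.

**The output need not be locally optimal.** Name the vertices by their weights, and take the tree with edges

$$
\{2,7\},\ \{7,6\},\ \{6,5\},\ \{5,1\},\ \{5,4\},\ \{4,3\}.
$$

The algorithm adds $\{7,6\}$, adds $\{5,4\}$, and augments along $3,4,5,1$. Vertex 2 stays free. Switching along the alternating path $2,7,6,5,1$, of length four, would increase the weight. This is why the local-optimality argument mentioned in Section 1 does not apply.

## References

1. A. Al-Herz and A. Pothen, *A 2/3-approximation algorithm for vertex-weighted matching*, Discrete Applied Mathematics 308 (2022), 46–67; arXiv:1902.05877.
2. A. Al-Herz and A. Pothen, *A parallel 2/3-approximation algorithm for vertex-weighted matching*, Proceedings of the SIAM Workshop on Combinatorial Scientific Computing, 2020.
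3. F. Dobrian, M. Halappanavar, A. Pothen and A. Al-Herz, *A 2/3-approximation algorithm for vertex weighted matching in bipartite graphs*, SIAM Journal on Scientific Computing 41 (2019), A566–A591; arXiv:1804.08016.
4. J. E. Hopcroft and R. M. Karp, *An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs*, SIAM Journal on Computing 2 (1973), 225–231.
5. B. Korte and D. Hausmann, *An analysis of the greedy heuristic for independence systems*, Annals of Discrete Mathematics 2 (1978), 65–74.
6. M. Llancamán and J. A. Soto, *Deterministic online matching under short augmenting paths and restricted vertex reassignments*, arXiv:2609.19001, 2026.
7. A. Ullah and A. Pothen, *Concise clique covers for parsimonious graph algorithms*, arXiv:2604.28096, 2026.
8. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
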